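# The dichotomies of $p$-walk dimensions on arbitrary volume doubling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a volume doubling space satisfies a Poincaré inequality and a capacity upper bound with $p$-walk dimension $\beta_p$, for $p$ in an arbitrary set $I\subseteq(1,\infty)$. We prove that $\frac{\beta_p}{p}$ is either constant or strictly decreasing on $I$. We also prove that $\frac{\beta_p-Q}{p-1}$ is either constant or strictly increasing on $I$, where $Q$ is any upper volume exponent. This removes the chain condition, Ahlfors regularity and the interval assumption from two theorems of Yang. The reason is that each of the two inequalities, on its own, improves when $p$ is changed. Two geodesic examples show that the dichotomies fail after a logarithmic loss in one inequality.

## 1. Introduction

The $p$-walk dimension $\beta_p$ is the scaling exponent shared by the Poincaré inequality and the capacity upper bound of a $p$-energy. It equals $p$ on $\mathbb R^d$ and exceeds $p$ on the Sierpiński gasket and carpet. Since it can rarely be computed, one looks for general laws governing its dependence on $p$.

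By results of Baudoin [Bau] and Shimizu [Shi], $\beta_p/p$ is non-increasing. Yang [Y2] used the Keith–Zhong theorem [KZ] to show that $\beta_p=p$ holds everywhere or nowhere on an open interval of exponents. The closest earlier work is its sequel [Y3], whose Theorems 2.1 and 2.5 assume the chain condition and an open interval of exponents. The first says that $\beta_p/p$ is identically $1$, or is larger than $1$ and strictly decreasing. The second says, for $d_h$-Ahlfors regular spaces, that $(\beta_p-d_h)/(p-1)$ is identically $1$, or is smaller than $1$ and strictly increasing.

We prove both dichotomies on every volume doubling space and for every set of exponents. The chain condition serves only to identify the constant as $1$. Our main tool, Theorem 2.3, needs neither an energy nor both inequalities. It says that a Poincaré inequality, or a capacity bound, at one exponent gives a strictly better one at other exponents, at a linear rate. One might hope to drop the inequalities altogether and define $\beta_p$ as a critical exponent. Theorem 2.6 shows that both dichotomies are then false.

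Several ingredients come from earlier work. Two-scale Poincaré inequalities were studied by Hytönen and Korte and, for general walk dimensions, by Baudoin, Pinamonti and Yang; see [BPY]. The iteration over scales follows the submultiplicativity of combinatorial moduli [BK, Kig], and the duality with random paths is standard [ACFP]. Accumulating a small gain over many scales is in the spirit of Bourgain [Bou]. The slicing by levels in Section 6 is a form of Maz'ya's truncation.

## 2. Statement of main results

Let $(X,d)$ be a complete metric space with at least two points, bounded or not. Let $m$ be a Radon measure with full support, let $B(x,r)$ be the open ball, and put $V(x,r)=m(B(x,r))$. We always assume volume doubling, $V(x,2r)\le C_{VD}V(x,r)<\infty$. Fix **any** $Q>0$ such that
$$V(x,r)\le C(r/s)^QV(x,s)\qquad(x\in X,\ 0<s\le r).\tag{2.1}$$
On a $d_h$-Ahlfors regular space one may take $Q=d_h$.

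The chain condition CC means that, for every $n$, any points $x,y$ are joined by $n$ steps of length at most $Cd(x,y)/n$. It is not assumed unless stated. We write $p'=p/(p-1)$, and $\langle g\rangle_B$ for the $m$-average of $g$ over $B$. The sign $\lesssim$ denotes an inequality up to a multiplicative constant.

For a bounded Borel function $f$ and $B=B(x,r)$, put
$$o_f(x,r)=\frac1{m(B)^2}\int_B\int_B|f(y)-f(z)|\,m(dy)\,m(dz),\qquad O_f(x,r)=\sup_Bf-\inf_Bf.$$
We use the following metric measure forms of the Poincaré inequality and the capacity upper bound.

- $\mathrm P_p(\beta)$: there are $A,C\ge1$ such that, for all $f$, $x$ and $0<s\le r$,
$$o_f(x,r)^p\le C(r/s)^\beta\langle o_f(\cdot,s)^p\rangle_{B(x,Ar)}.$$
- $\mathrm C_p(\beta)$: there is $C$ such that, for all $x$ and $0<s\le r$, some Borel function $\phi:X\to[0,1]$ equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and satisfies
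$$\int_XO_\phi(\cdot,s)^p\,dm\le C(s/r)^\beta V(x,r).$$

The first condition weakens as $\beta$ increases, and the second as $\beta$ decreases. Both hold if there is a $p$-energy satisfying $\mathrm{PI}(\beta)$ and $\mathrm{cap}(\beta)_\le$ in the sense of [Y3]; see Lemma 3.1.

Our first two results are the dichotomies.

**Theorem 2.1.** *Let $I\subseteq(1,\infty)$ be any set with at least two elements. Assume $\mathrm P_p(\beta_p)$ and $\mathrm C_p(\beta_p)$ for every $p\in I$, and put $\alpha_p=\beta_p/p$. Then exactly one of the following holds:*

*(i) $\alpha_p$ is equal on $I$ to a constant, which is at least $1$;*

*(ii) $\alpha_p$ is larger than $1$ and strictly decreasing on $I$.*

*Under CC, the constant in (i) is $1$.*

**Theorem 2.2.** *Under the same assumptions, put $\gamma_p=(\beta_p-Q)/(p-1)$. Then exactly one of the following holds:*

*(a) $\gamma_p$ is equal on $I$ to a constant, which is at least $1$;*

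*(b) $\gamma_p$ is strictly increasing on $I$.*

*Under CC, the constant in (a) is $1$, and $\gamma_p<1$ throughout $I$ in case (b).*

Both theorems are consequences of the following self-improvement.

**Theorem 2.3.** *Let $p,\ell\in(1,\infty)$ and let $K\subseteq(1,\infty)$ be compact. In each statement below, $q$ ranges over $K$, and the conclusion holds with some $c>0$ independent of $q$.*

*First let $L(q)=\alpha q$, where $\alpha>0$.*

1. *If $\mathrm P_p(L(p))$ holds, and $\mathrm P_\ell(\beta)$ holds for some $\beta<L(\ell)$, then $\mathrm P_q(L(q)-c|q-p|)$ holds for $q>p$.*
2. *If $\mathrm C_p(L(p))$ holds, and $\mathrm C_\ell(\beta)$ holds for some $\beta>L(\ell)$, then $\mathrm C_q(L(q)+c|q-p|)$ holds for $q<p$.*

*Next let $L(q)=Q+\gamma(q-1)$, where $\gamma\in\mathbb R$.*

3. *If $\mathrm C_p(L(p))$ holds, and $\mathrm C_\ell(\beta)$ holds for some $\beta>L(\ell)$, then $\mathrm C_q(L(q)+c|q-p|)$ holds for $q>p$.*
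4. *Let $\gamma>0$ and $\ell\le p$. If $\mathrm P_p(L(p))$ holds, and $\mathrm P_\ell(\beta)$ holds for some $\beta<L(\ell)$, then $\mathrm P_q(L(q)-c|q-p|)$ holds for $q<p$.*

**Remark 2.4.** By Lemma 3.1, Theorems 2.1 and 2.2 contain [Y3, Theorems 2.1 and 2.5]. Without CC, every constant $a\ge1$ occurs in (i) and (a), on the snowflake $(\mathbb R,|x-y|^{1/a},dx)$ with $Q=a$. The proofs also give rates. In cases (ii) and (b), respectively,
$$\alpha_p-\alpha_q\ge c(q-p),\qquad \gamma_q-\gamma_p\ge c(q-p)\qquad(q\in I\cap K,\ q>p),$$
where $c>0$ does not depend on $q$.

A single energy now suffices for a strict inequality between critical Besov exponents. Let $\alpha_q(X)$ be the supremum of those $a$ for which some non-constant $f\in L^q$ satisfies $\int_X\langle|f-f(x)|^q\rangle_{B(x,s)}\,m(dx)\lesssim s^{aq}$ for all $s>0$.

**Corollary 2.5.** *Assume CC and $\mathrm P_p(\beta)$ for one $p$ and some $\beta>p$. Then $\alpha_q(X)<\beta/p$ for every $q>p$.*

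Our last result shows that the hypotheses are sharp.

**Theorem 2.6.**

1. *There is a compact geodesic volume doubling space with the following property. For $1<p\le2$ and $\beta_p=p\log_34$, condition $\mathrm C_p(\beta_p)$ holds, and $\mathrm P_p(\beta_p)$ holds with an extra factor $\log^p(2r/s)$.*
2. *There is a doubling measure on $[0,1]$ satisfying (2.1) with $Q=\log_516$, with the following property. For $1<p\le\frac32$ and $\beta_p=Q+(p-1)\log_52$, condition $\mathrm P_p(\beta_p)$ holds, and $\mathrm C_p(\beta_p)$ holds with an extra factor $\log(2r/s)$.*

**Remark 2.7.** In both examples, on the stated intervals,
$$\sup\{\beta:\mathrm C_p(\beta)\text{ holds}\}=\inf\{\beta:\mathrm P_p(\beta)\text{ holds}\}=\beta_p.$$
Yet $\alpha_p$ is a constant larger than $1$ in the first, and $\gamma_p$ is a constant smaller than $1$ in the second. By Lemma 3.2, both critical exponents always lie in $[p,Q+p-1]$ under CC, so their normalizations tend to $1$ as $p\to\infty$. These functions are therefore neither constant nor strictly monotone on $(1,\infty)$. We do not claim Ahlfors regular counterexamples.

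Section 3 contains preliminaries. In Section 4 we deduce Theorems 2.1 and 2.2 and Corollary 2.5 from Theorem 2.3, which is proved in Sections 5 and 6. Section 7 constructs the examples.

## 3. Preliminaries

For any Borel measure $\pi$, Fubini's theorem and doubling give
$$\int_{B(x,R)}\frac{\pi(B(y,\rho))}{V(y,\rho)}\,m(dy)\le C_{VD}\,\pi(B(x,R+\rho)).\tag{3.1}$$

An *$s$-chain* is a finite sequence $\theta$ whose consecutive points are at distance less than $s$. Let $\theta(s)$ be its open $s$-neighborhood. For $y_0,y_1\in\theta$,
$$|f(y_0)-f(y_1)|\le C_{VD}\int_{\theta(s)}\frac{O_f(y,4s)}{V(y,s)}\,m(dy).\tag{3.2}$$
Indeed, let $Z$ be a maximal $2s$-separated subset of $\theta$. Any two consecutive points of $\theta$ lie in one ball $B(z,3s)$ with $z\in Z$. So the left side is at most $\sum_zO_f(z,3s)$. The balls $B(z,s)$ are disjoint, and $O_f(z,3s)\le O_f(\cdot,4s)$ on $B(z,s)$.

For a $p$-energy $(\mathcal E,\mathcal F)$ with energy measure $\Gamma$, as defined in [Y3, Section 2], and $\beta>0$, the condition $\mathrm{PI}(\beta)$ reads
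$$\int_{B(x,r)}|F-\langle F\rangle_{B(x,r)}|^p\,dm\lesssim r^\beta\,\Gamma(F)(B(x,A_0r))\qquad(F\in\mathcal F).$$
The condition $\mathrm{cap}(\beta)_\le$ says that each $B(x,r)$ has a cutoff function, supported in a fixed dilate, with energy $\lesssim V(x,r)r^{-\beta}$. Together with doubling, it yields the standard partition of unity (see [Y1, Lemma 3.2] or [BPY, Section 3]). For each $\sigma$-net $Z$ there are non-negative $\psi_z\in\mathcal F\cap C_c(B(z,2\sigma))$ with
$$\sum_{z\in Z}\psi_z=1,\qquad \mathcal E(\psi_z)\lesssim V(z,\sigma)\sigma^{-\beta}.$$

The first half of the next lemma is a variant of the macroscopic inequality of [BPY].

**Lemma 3.1.** *If a $p$-energy satisfies $\mathrm{PI}(\beta)$ and $\mathrm{cap}(\beta)_\le$, then $\mathrm P_p(\beta)$ and $\mathrm C_p(\beta)$ hold.*

*Proof.* Take $\sigma=s/10$ and $F=\sum_z\langle f\rangle_{B(z,\sigma)}\psi_z$, summed over $z\in Z\cap B(x,(A_0+1)r)$. Suppose $B(z,\sigma)$ meets $B(x,A_0r)$. On $B(z,\sigma)$,
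$$F-\langle f\rangle_{B(z,\sigma)}=\sum_{d(w,z)<3\sigma}\big(\langle f\rangle_{B(w,\sigma)}-\langle f\rangle_{B(z,\sigma)}\big)\psi_w.$$
The coefficients are $\lesssim o_f(y,s)$ for every $y\in B(z,\sigma)$. By locality of $\Gamma$,
$$\Gamma(F)(B(z,\sigma))\lesssim s^{-\beta}\int_{B(z,\sigma)}o_f(\cdot,s)^p\,dm,\qquad \int_{B(z,\sigma)}|f-F|\,dm\lesssim\int_{B(z,\sigma)}o_f(\cdot,s)\,dm.$$
Summing over $z$ and applying $\mathrm{PI}(\beta)$ to $F$ gives $\mathrm P_p(\beta)$.

Now take $\sigma=r/20$ and $\psi=\sum_{z\in Z\cap B(x,3r/2)}\psi_z$. For $s\le r/3$, the function $\phi(y)=\langle\psi\rangle_{B(y,s)}$ equals $1$ on $B(x,r)$ and vanishes outside $B(x,2r)$. By $\mathrm{PI}(\beta)$,
$$O_\phi(y,s)^p\lesssim s^\beta\,\Gamma(\psi)(B(y,2A_0s))/V(y,s).$$
Integrating with (3.1) gives $\mathrm C_p(\beta)$. For $s\asymp r$, the indicator of $B(x,r)$ suffices. ∎

Let $\mathrm P^*_p(\beta)$ denote $\mathrm P_p(\beta)$ with $O_f$ in place of $o_f$ on both sides.

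**Lemma 3.2.**

*(a) If $\mathrm C_p(\beta)$ and $\mathrm P_p(\tilde\beta)$ hold, then $\beta\le\tilde\beta$.*

*(b) $\mathrm C_p(p)$ always holds.*

*(c) $\mathrm P_p^*(\beta)$ implies $\mathrm P_p(\beta)$ if $\beta\ge0$. The converse holds if $\beta>Q$.*

*(d) CC implies $\mathrm P_p(Q+p-1)$.*

*Proof.* (a) Fix $x,r,R$ such that some point $y$ has $2r<d(x,y)<R$. The cutoff functions for $B(x,r)$ have $o_\phi(x,R)\gtrsim1$, uniformly in $s$. Hence $1\lesssim s^{\beta-\tilde\beta}$ as $s\to0$.

(b) Use a Lipschitz cutoff function.

(c) Put $g(y)=\langle f\rangle_{B(y,s/2)}$. Then $O_g(y,s/2)\lesssim o_f(y,s)$ and $\int_{B(x,r)}|f-g|\,dm\lesssim\int_{B(x,2r)}o_f(\cdot,s)\,dm$. Applying $\mathrm P_p^*(\beta)$ to $g$ gives the first claim.

For the converse, let $H^p=\langle O_f(\cdot,s)^p\rangle_{B(x,(4A+1)r)}$. For $z\in B(x,r)$ and $s\le\rho\le4r$, (2.1) gives
$$o_f(z,\rho)\lesssim(\rho/s)^{\beta/p}(r/\rho)^{Q/p}H,\qquad O_f(z,s/2)\lesssim(r/s)^{Q/p}H.$$
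Telescope the averages of $f$ over the balls $B(z,2^is)$. As $\beta>Q$, we get $|f(z)-\langle f\rangle_{B(x,r)}|\lesssim(r/s)^{\beta/p}H$.

(d) Two points of $B(x,r)$ are joined in $B(x,Cr)$ by an $(s/4)$-chain with $\lesssim r/s$ points. Now (3.2), Hölder's inequality and (2.1) give $\mathrm P^*_p(Q+p-1)$. Apply (c). ∎

A *flow* with parameters $s_0\le R$ is a finitely supported finite measure $\mathbb P$ on the set of $s_0$-chains of diameter at least $4R$. Put
$$J(y,\rho)=\mathbb P(\theta\text{ meets }B(y,\rho)),\qquad D(y,\rho)=J(y,\rho)/V(y,\rho).$$

**Lemma 3.3.** *Let $b(y,\rho)=\rho^{\beta/(p-1)}D(y,\rho)^{p'}$, and consider the inequality*
$$b(x,r)\le C\langle b(\cdot,s)\rangle_{B(x,Ar)}.\tag{3.3}$$
*(a) $\mathrm C_p(\beta)$ implies (3.3), with $A=6$, for all flows, all $x$ and $s_0\le s\le r\le R$.*

*(b) Conversely, let $N\ge2$. Suppose (3.3) holds for all flows and all $x$ whenever $s=s_0$ and $r=N^is_0\le R$ with $i\ge0$. Then $\mathrm C_p(\beta)$ holds.*

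*Proof.* (a) Let $\phi$ be the cutoff function for $B(x,r)$ at scale $4s$, or the indicator of $B(x,r)$ if $4s>r$. Every chain of the flow that meets $B(x,r)$ leaves $B(x,2r)$. Integrating (3.2) against $\mathbb P$ gives
$$J(x,r)\lesssim\int_{B(x,6r)}O_\phi(\cdot,4s)D(\cdot,s)\,dm.$$
Now apply Hölder's inequality.

(b) We may assume $s\le r/32$. Take an $s$-net $Z$ and join points at distance less than $4s$. Let $\mathcal P$ be the finite set of simple paths in $Z\cap B(x,2r)$ from $B(x,5r/4)$ to $X\setminus B(x,7r/4)$.

A probability $\mathbb P$ on $\mathcal P$ is a flow with $s_0=4s$ and $R=r/8$. Choose $\rho=N^is_0\in(R/N,R]$. By a covering argument, $J(y,\rho)\gtrsim1$ for some $y\in B(x,2r)$. Since $D(w,4s)\lesssim\sum_{z\in Z\cap B(w,4s)}\mathbb P(z\in\theta)/V(z,s)$, inequality (3.3) for $B(y,\rho)$ gives
$$\sum_z\mathbb P(z\in\theta)^{p'}V(z,s)^{1-p'}\gtrsim(r/s)^{\beta/(p-1)}V(x,r)^{1-p'}.$$
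By the minimax theorem, there is $w:Z\to[0,\infty)$ with
$$\sum_{z\in\theta}w(z)\ge1\quad(\theta\in\mathcal P),\qquad \sum_zw(z)^pV(z,s)\lesssim(s/r)^\beta V(x,r).$$
If $\mathcal P$ is empty, take $w=0$.

Let $u=0$ on $Z\cap B(x,5r/4)$. Elsewhere on $Z$, let $u(z)$ be the infimum of $\sum_\theta w$ over paths $\theta$ from that set to $z$, truncated at $1$. Then $u=1$ outside $B(x,7r/4)$, and $|u(z)-u(\tilde z)|\le w(z)+w(\tilde z)$ for neighbors. Take $\phi(y)=1-u(z(y))$, where $z(y)\in Z\cap B(y,s)$ is chosen measurably. ∎

The next lemma reduces Theorem 2.3 to a gain at a single ratio of scales.

**Lemma 3.4.** *Let $b(y,\rho)$ be one of*
$$\rho^{-\beta}o_f(y,\rho)^q,\qquad \rho^{-\beta}O_f(y,\rho)^q,\qquad \rho^{\beta/(q-1)}D(y,\rho)^{q'}.$$
*Suppose that, for some $A\ge1$ and $N\ge2$,*
$$b(x,r)\le\frac1{2C_{VD}}\langle b(\cdot,r/N)\rangle_{B(x,Ar)}\tag{3.4}$$
*for all $f$, $x$, $r$ (in the third case, for all flows, all $x$ and $Ns_0\le r\le R$). Put $\kappa=\log2/\log N$. Then, respectively, $\mathrm P_q(\beta-\kappa)$, $\mathrm P^*_q(\beta-\kappa)$ or $\mathrm C_q(\beta+(q-1)\kappa)$ holds.*

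*Proof.* Iterating (3.4) with (3.1) gives, for $r=N^is$,
$$b(x,r)\lesssim2^{-i}\langle b(\cdot,s)\rangle_{B(x,2Ar)},\qquad 2^{-i}=(s/r)^\kappa.$$
In the first two cases, enlarge a general $r$ to $N^is\in[r,Nr)$. In the third, use Lemma 3.3(b). ∎

## 4. Proof of Theorems 2.1 and 2.2 using Theorem 2.3

Parts (1)–(4) refer to Theorem 2.3. By Lemma 3.2(a), at an exponent of $I$ neither inequality can hold with a better value of $\beta$. This is the contradiction used throughout.

*Proof of Theorem 2.1.* By Lemma 3.2, $\alpha_p\ge1$. Let $p<q$ lie in $I$. If $\alpha_p<\alpha_q$, then (1) with $\alpha=\alpha_q$ and $\ell=p$ improves $\mathrm P_q(\beta_q)$. Thus $\alpha_p\ge\alpha_q$.

Suppose $\alpha_p=\alpha_q=\alpha$, and let $\ell\in I$. If $\alpha_\ell<\alpha$, then (1), started at $p$, improves $\mathrm P_q(\beta_q)$. If $\alpha_\ell>\alpha$, then (2), started at $q$, improves $\mathrm C_p(\beta_p)$. So the function is constant or strictly decreasing.

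If it is not constant, some $\ell\in I$ has $\beta_\ell>\ell$. Given $q\in I$, apply (2) with $\alpha=1$ to $\mathrm C_p(p)$ for any $p>q$. This gives $\beta_q>q$.

Finally, assume CC and that the function is a constant $\alpha>1$. Then $\mathrm P_\ell(Q+\ell-1)$ holds, and $Q+\ell-1<\alpha\ell$ for large $\ell$. So (1) gives a contradiction. ∎

*Proof of Theorem 2.2.* Let $p<q$ lie in $I$. If $\gamma_p>\gamma_q$, then (3) with $\gamma=\gamma_q$ and $\ell=p$ improves $\mathrm C_q(\beta_q)$. Thus $\gamma_p\le\gamma_q$.

Suppose $\gamma_p=\gamma_q=\gamma$. If $\gamma<1$, then $\ell>Q+\gamma(\ell-1)$ for large $\ell$, so (3) and $\mathrm C_\ell(\ell)$ improve $\mathrm C_q(\beta_q)$. Hence $\gamma\ge1$. Now let $\ell\in I$. If $\gamma_\ell>\gamma$, then (3) again improves $\mathrm C_q(\beta_q)$. If $\gamma_\ell<\gamma$, then $\ell<p$, and (4), started at $q$, improves $\mathrm P_p(\beta_p)$. This proves the dichotomy.

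Under CC, Lemma 3.2 gives $\gamma_q\le1$ on $I$. If $\gamma_\ell<1$ for one $\ell\in I$, apply (4) with $\gamma=1$ to $\mathrm P_p(Q+p-1)$ for any $p>\max\{q,\ell\}$. This gives $\gamma_q<1$. ∎

The rates in Remark 2.4 follow from (1) and (3), with $\ell$ any element of $I$ larger than $p$.

*Proof of Corollary 2.5.* Part (1) and Lemma 3.2(d) give $\mathrm P_q(\tilde\beta)$ for some $\tilde\beta<q\beta/p$. Suppose $f$ satisfies the Besov bound with $aq>\tilde\beta$. Each truncation $g$ of $f$ has $\int o_g(\cdot,s)^q\,dm\lesssim s^{aq}$. Letting $s\to0$ in $\mathrm P_q(\tilde\beta)$ shows that $g$ is constant almost everywhere. ∎

## 5. Proof of Theorem 2.3(1) and (2)

In this section and the next, we prove (3.4) with $\beta=L(q)$ and $\log N\lesssim1/|q-p|$. Lemma 3.4 then gives the theorem.

We use a large parameter $M$ and an integer $n$. Implicit constants do not depend on $M$, $n$, $q\in K$, the function or the flow. The letter $\Lambda$ denotes large constants that may also depend on $M$.

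**Proposition 5.1.** *Let $1\le t<T<\infty$ and $\delta,\epsilon>0$. For each radius $r$ in some interval, let $a(\cdot,r)\ge0$ be a locally bounded Borel function. Assume, for all $x$ and all $s\le r$ in that interval,*
$$a(x,r)^t\le C\langle a(\cdot,s)^t\rangle_{B(x,Ar)},\qquad a(x,r)\le C(s/r)^\delta\sup_{B(x,Ar)}a(\cdot,s).\tag{5.1}$$
*Then for each $\tau\in(t,T]$ there is $N\ge2$, with $\log N\lesssim1/(\tau-t)$, such that*
$$a(x,r)^\tau\le\epsilon\langle a(\cdot,r/N)^\tau\rangle_{B(x,(3A+8)r)}$$
*whenever $r$ and $r/N$ lie in the interval. The number $N$ depends only on $\tau$, $\epsilon$, $C_{VD}$ and the constants in the hypotheses.*

*Proof of Theorem 2.3(1) and (2) using Proposition 5.1.* For (1), take $a=r^{-\alpha}o_f$, $t=p$ and $\tau=q$. For (2), take $a=r^\alpha D$, $t=p'$ and $\tau=q'$, and use Lemma 3.3(a). In both cases the hypothesis at $p$ gives the first inequality in (5.1). The hypothesis at $\ell$ gives the second, with $\delta=|\alpha-\beta/\ell|$. The conclusion is (3.4). ∎

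The idea is that each scale forces extra mass onto a small set, and few points lie in these sets at many scales.

*Proof of Proposition 5.1.* Let $M\ge12$ and $s_k=rM^{-k}$. By [HK, Theorem 2.2], there are nested Borel partitions $\mathcal D_k$ of $X$ such that each $G\in\mathcal D_k$ contains a ball of radius $s_k/3$ and lies in the concentric ball of radius $2s_k$. Put $g=a(\cdot,s_n)^t$ and $B^*=B(x,(3A+8)r)$.

Fix $0\le k<n$. For each $G\in\mathcal D_k$ meeting $B(x,Ar)$, choose $z_G\in G$ with $a(z_G,s_k)^t\ge\langle a(\cdot,s_k)^t\rangle_G$. Then choose $y_G\in B(z_G,As_k)$ with
$$a(y_G,s_{k+1})\gtrsim M^\delta a(z_G,s_k).$$
Let $U_G\subseteq B^*$ be the union of the cells of $\mathcal D_{k+1}$ meeting $B(y_G,As_{k+1})$. Define
$$w_k=\sum_G\frac{m(G)}{V(y_G,s_{k+1})}1_{U_G}.$$
Two applications of the first inequality in (5.1) give
$$a(x,r)^tV(x,r)\lesssim\sum_Gm(G)a(z_G,s_k)^t\lesssim M^{-\delta t}\sum_Gm(G)a(y_G,s_{k+1})^t\lesssim M^{-\delta t}\int_{B^*}w_kg\,dm.\tag{5.2}$$

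The function $w_k$ is constant on the cells of $\mathcal D_{k+1}$. By doubling, $w_k\le\Lambda$, and its average over each cell of $\mathcal D_k$ is at most a constant $C_1\ge1$ independent of $M$. Since $e^u\le1+2u$ on $[0,1]$, the average of $e^{w_k/\Lambda}$ over such a cell is at most $e^{2C_1/\Lambda}$.

Let $W=\frac1n\sum_{k<n}w_k$. Conditioning successively on $\mathcal D_{n-1},\dots,\mathcal D_0$ gives $\langle e^{nW/\Lambda}\rangle_G\le e^{2C_1n/\Lambda}$ for $G\in\mathcal D_0$. Hence
$$m(B^*\cap\{W>3C_1\})\lesssim e^{-n/\Lambda}m(B^*).$$

Average (5.2) over $k$, and split the integral according to whether $W\le3C_1$. Hölder's inequality gives
$$a(x,r)^t\lesssim M^{-\delta t}\big(1+\Lambda e^{-n(1-t/\tau)/\Lambda}\big)\langle a(\cdot,s_n)^\tau\rangle_{B^*}^{t/\tau}.$$
The bracket is at most $2$ for $n=\lceil\Lambda\log\Lambda/(1-t/\tau)\rceil$. Choose $M$ large, independently of $\tau$, and put $N=M^n$. ∎

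## 6. Proof of Theorem 2.3(3) and (4)

Write the value of $\beta$ at $\ell$ as $Q+\gamma_*(\ell-1)$. Let $A\ge6$ be a dilation constant for all the inequalities used. Put $A'=4A+1$, take $M\ge A'$, and set
$$\rho_k=M^{-2k},\qquad\sigma_k=\rho_k/M,\qquad s=\rho_n.$$
After rescaling $d$ and $m$, it suffices to prove (3.4) when $r=1$ and $V(x,1)=1$.

Both proofs use a function
$$j(y,\rho)=\rho^Q\,\pi(B(y,\rho))/V(y,\rho),$$
where $\pi$ is a non-negative monotone set function. By (2.1), there is $C_*\ge1$ with
$$j(y,\sigma)\le C_*j(z,\rho)\quad\text{whenever }d(y,z)+\sigma\le\rho.\tag{6.1}$$
For $0\le k<n$, let
$$\Delta_k=\{y:\ j(y,\sigma_k)\le j(y,A'\rho_k)/(2C_*)\}.$$
Given $k$ and $z$, call $y\in B(z,A\rho_k)$ *light* if
$$j(y,(A+1)\sigma_k)\le j(z,(2A+1)\rho_k)/(2C_*^3),$$
and *heavy* otherwise. Let $\lambda$ be the multiple of $m|_{B(z,A\rho_k)}$ with total mass $M^{Q-\gamma}$.

**Lemma 6.1.** *(a) If $y$ is light, then $B(y,A\sigma_k)\subseteq\Delta_k$.*

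*(b) If $\kappa>0$ and $n\kappa\ge\Lambda$, then for every $y$,*
$$\frac1n\sum_{k<n}(1+\Lambda1_{\Delta_k}(y))\,j(y,s)^\kappa\le2\big(C_*j(y,A')\big)^\kappa.$$

*Proof.* (a) For $w\in B(y,A\sigma_k)$, (6.1) gives $j(w,\sigma_k)\le C_*j(y,(A+1)\sigma_k)$ and $j(z,(2A+1)\rho_k)\le C_*j(w,A'\rho_k)$.

(b) Suppose $y$ lies in exactly $i$ of the sets $\Delta_k$. The intervals $[\sigma_k,A'\rho_k]$ have disjoint interiors, so (6.1) gives $j(y,s)\le C_*2^{-i}j(y,A')$. Finally, $(1+i\kappa)2^{-i\kappa}\le2$. ∎

*Proof of Theorem 2.3(3).* Put $t=p'$, $\tau=q'<t$ and $\delta=\gamma_*-\gamma>0$. Given a flow, let $j(y,\rho)=\rho^QD(y,\rho)$. The function in (3.4) is then $b=\rho^{\gamma-Q}j^\tau$.

Discarding the chains that miss $B(x,1)$ preserves the left side of (3.4) and can only decrease the right side. By homogeneity, we may therefore assume $J\le J(x,1)=1$. Then
$$j(y,A')\lesssim1\qquad(y\in B(x,3A)).\tag{6.2}$$
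Put $e(y,\rho)=\rho^{\gamma-Q}j(y,\rho)^t$. By Lemma 3.3(a),
$$e(y,\rho)\lesssim\langle e(\cdot,\sigma)\rangle_{B(y,A\rho)}\qquad(s\le\sigma\le\rho\le1).\tag{6.3}$$

Fix $k$, write $\rho=\rho_k$ and $\sigma=\sigma_k$, and take $z$ with $j_0=j(z,\rho)>0$. Restrict the flow to the chains meeting $B(z,\rho)$. The corresponding function $\tilde j\le j$ satisfies $\tilde j(z,\rho)=j_0$, and $\tilde j(\cdot,\sigma)\lesssim j_0$ on $B(z,A\rho)$. Lemma 3.3(a) at the exponent $\ell$ gives
$$j_0^{\ell'}\lesssim M^{Q-\gamma_*}j_0^{\ell'-1}\langle j(\cdot,\sigma)\rangle_{B(z,A\rho)}.$$
With $\xi=j(\cdot,\sigma)/j_0$, this says $M^\delta\lesssim\int\xi\,d\lambda$.

Let $\tilde\xi=j(\cdot,(A+1)\sigma)/j_0$. At heavy points, (6.1) gives $\xi\lesssim\tilde\xi$ and $\tilde\xi\gtrsim1$, so $\xi\lesssim\tilde\xi^t$. At light points, use $\xi\le M^{\gamma-Q}+\Lambda\xi^t$. The constant $M^{\gamma-Q}$ has integral $1$, which is absorbed when $M$ is large. Therefore
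$$M^\delta e(z,\rho)\lesssim\big\langle e(\cdot,(A+1)\sigma)+\Lambda1_{\rm light}\,e(\cdot,\sigma)\big\rangle_{B(z,A\rho)}\lesssim\big\langle(1+\Lambda1_{\Delta_k})e(\cdot,s)\big\rangle_{B(z,2A\rho)}.$$
The last step uses (6.3), Lemma 6.1(a) and (3.1).

By (6.3), $1=e(x,1)\lesssim\langle e(\cdot,\rho)\rangle_{B(x,A)}$. Integrating in $z$ gives
$$M^\delta\lesssim\int_{B(x,3A)}(1+\Lambda1_{\Delta_k})\,s^{\gamma-Q}j(\cdot,s)^t\,dm.$$
Average over $k$, and apply (6.2) and Lemma 6.1(b) with $\kappa=t-\tau$ and $n=\lceil\Lambda/\kappa\rceil$. We obtain
$$M^\delta\lesssim\int_{B(x,3A)}b(\cdot,s)\,dm.$$
For large $M$, this is (3.4) with $N=M^{2n}$. ∎

For (4), the oscillation at scale $\rho$ divided by $\rho^\gamma$ need not be monotone in $\rho$. We recover monotonicity by treating each level set of $f$ separately.

*Proof of Theorem 2.3(4).* Increasing $\beta$, we may assume $0<\gamma_*<\gamma$. By Lemma 3.2(c), both hypotheses then hold in the form $\mathrm P^*$. It suffices to prove (3.4) for $b=\rho^{-L(q)}O_f^q$; we then decrease $c$ if necessary and return to $\mathrm P_q$ by the same lemma.

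Normalize $O_f(x,1)=1$. Put $\delta=(\gamma-\gamma_*)(\ell-1)$ and $\Theta(y,\rho)=\rho^{-\gamma}O_f(y,\rho)$. Let $U(y,\rho)$ be the open interval between the infimum and the supremum of $f$ on $B(y,\rho)$. For a Borel set $S\subseteq\mathbb R$, the function $f_S(y)=\int_0^{f(y)}1_S(u)\,du$ satisfies
$$O_{f_S}(y,\rho)=|S\cap U(y,\rho)|,$$
where $|\cdot|$ is Lebesgue measure.

For each level $u\in\mathbb R$, define a measure on $B(x,3A+1)$ by
$$\pi_u(dy)=s^{-Q}\Theta(y,2s)^{q-1}1_{\{u\in U(y,2s)\}}\,m(dy).$$
Let $j_u$ and $\Delta_k^u$ be the objects associated with $\pi_u$. Put
$$E=\int_{\mathbb R}\pi_u(X)\,du\asymp\langle b(\cdot,2s)\rangle_{B(x,3A+1)},\qquad T=\{u\in U(x,1):\pi_u(X)\le2E\}.$$
Then $|T|\ge\frac12$. For $y\in B(x,3A)$ and $u\in T\cap U(y,s)$, we have
$$\Theta(y,s)^{q-1}\lesssim j_u(y,s),\qquad j_u(y,A')\lesssim E.\tag{6.4}$$
The first bound holds because $B(y,s)\subseteq B(w,2s)$ for every $w\in B(y,s)$.

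Fix $k$ and $z$, and write $\rho=\rho_k$, $\sigma=\sigma_k$ and $S=T\cap U(z,\rho)$. Suppose $|S|>0$. For $y\in B(z,A\rho)$, split $S\cap U(y,\sigma)$ into the set $S_1(y)$ of levels at which $y$ is heavy and the set $S_2(y)$ of levels at which it is light. Put $\xi_i(y)=M^\gamma|S_i(y)|/|S|$.

For each $u$, (3.1) gives
$$\int_{B(z,A\rho)}j_u(\cdot,(A+1)\sigma)\,dm\lesssim M^{-Q}V(z,\rho)\,j_u(z,(2A+1)\rho).$$
So the points that are heavy at level $u$ have measure $\lesssim M^{-Q}V(z,\rho)$. Integrating over $u\in S$ gives
$$\int\xi_1\,d\lambda\lesssim1.$$
On the other hand, the hypothesis at $\ell$, applied to $f_S$, reads
$$M^\delta\lesssim\int(\xi_1+\xi_2)^\ell\,d\lambda.$$
Since $\ell\le p$, we have $\xi_1^\ell\le\xi_1+\xi_1^p$ and $\xi_2^\ell\le M^{\gamma-Q}+\Lambda\xi_2^p$. For large $M$ it follows that $M^\delta\lesssim\int(\xi_1^p+\Lambda\xi_2^p)\,d\lambda$. Equivalently,
$$M^\delta\rho^{-L(p)}|S|^p\lesssim\sigma^{-L(p)}\big\langle|S_1|^p+\Lambda|S_2|^p\big\rangle_{B(z,A\rho)}.\tag{6.5}$$

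Define
$$G_k(w)=s^{-Q}\Theta(w,s)^{p-1}\int_{T\cap U(w,s)}\big(1+\Lambda1_{\Delta_k^u}(w)\big)\,du.$$
Apply the hypothesis at $p$ to $f_{S_i(y)}$ on $B(y,\sigma)$, down to scale $s$. Observe that
$$s^{-L(p)}|S_i(y)\cap U(w,s)|^p\le s^{-Q}\Theta(w,s)^{p-1}|S_i(y)\cap U(w,s)|.$$
Together with Lemma 6.1(a), this gives
$$\sigma^{-L(p)}\big(|S_1(y)|^p+\Lambda|S_2(y)|^p\big)\lesssim\langle G_k\rangle_{B(y,A\sigma)}.\tag{6.6}$$
The hypothesis at $p$, applied to $f_T$ on $B(x,1)$, also gives
$$1\lesssim\rho^{-L(p)}\langle|T\cap U(\cdot,\rho)|^p\rangle_{B(x,A)}.$$
Combining this with (6.5), (6.6) and (3.1), we obtain $M^\delta\lesssim\int_{B(x,3A)}G_k\,dm$.

Put $\kappa=(p-q)/(q-1)$ and $n=\lceil\Lambda/\kappa\rceil$. By (6.4), $\Theta(w,s)^{p-q}\lesssim j_u(w,s)^\kappa$ at the levels occurring in $G_k(w)$. Averaging over $k$, and using Lemma 6.1(b) and (6.4), gives
$$M^\delta\lesssim E^\kappa\int_{B(x,3A)}s^{-Q}\Theta(\cdot,s)^{q-1}O_f(\cdot,s)\,dm\lesssim E^{(p-1)/(q-1)}.$$
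Thus $E\to\infty$ as $M\to\infty$, uniformly for $q\in K$ with $q<p$. For large $M$, this is (3.4) with $N=M^{2n}/2$. ∎

## 7. Proof of Theorem 2.6

### 7.1. The first example

We use a variant of the Laakso diamond, built by edge replacement as in [AES]. The measure is the product of a current and a potential drop, in the spirit of [CK].

Start with one directed edge of length $1$, mass $1$ and *height* $0$. An edge $e=(e_-,e_+)$ of level $n$ is replaced by edges of length $3^{-n-1}$. These are two *end edges* $(e_-,v)$ and $(w,e_+)$, a *short edge* $(v,w)$, and a second directed path from $v$ to $w$, the *long arm*.

Let $h_0,\dots,h_n$ be the heights of the successive ancestors of $e$, ending with $e$ itself. Put $\psi(l)=4+\log_2(l+1)$. Call $e$ *free* if
$$h_n-1\ge h_k-\psi(n+1-k)\quad\text{for all }k\le n,$$
and *blocked* otherwise. The children of $e$ are as follows.

| child | height | drop | current |
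|---|---|---|---|
| each end edge | $h_n$ | $1/4$ | $1$ |
| short edge | $h_n+1$ | $1/2$ | $1/15$ |
| each of 4 edges of the long arm, if $e$ is free | $h_n-1$ | $1/8$ | $14/15$ |
| each of 2 edges of the long arm, if $e$ is blocked | $h_n$ | $1/4$ | $14/15$ |

A child receives the fraction (drop) $\times$ (current) of the mass of $e$. These fractions sum to $1$. By induction, along every line of descent,
$$h_n\ge h_k-\psi(n-k)\qquad(k\le n).\tag{7.1}$$

Replacement preserves the distances between old vertices, and the completion $X$ of the set of all vertices is compact and geodesic. An edge of level $n$ determines a cell of diameter $\asymp3^{-n}$, denoted by the same letter, which is attached to the rest of $X$ only at its endpoints. Degrees are at most $3$. So a ball of radius $\asymp3^{-n}$ lies in a connected union of boundedly many cells of level $n$.

Two adjacent cells of the same level descend from siblings through end edges only, so their masses are comparable. Hence the resulting measure $m$ is doubling. Below we consider radii $r\le1$; larger radii follow at once.

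**The capacity bound.** Choose descendants of a cell of level $n_0$ at random according to mass. Let $\zeta_i$ be $1$, $0$ or $-1$ according as the step from level $i$ uses the short edge, an end edge or the long arm. These variables are independent, with probabilities $\frac1{30},\frac12,\frac7{15}$. Thus $\mathbb E\,4^{\zeta_i}=\frac34$. We claim that
$$u_n:=\mathbb E\,4^{h_n-h_{n_0}}\le100\qquad(n\ge n_0).\tag{7.2}$$

If no ancestor at a level in $[n_0,n)$ is blocked, then $h_n-h_{n_0}=\sum_{n_0\le i<n}\zeta_i$. Otherwise, let $l$ be the last blocked level. For some $k\le l$,
$$h_n\le h_k+2-\psi(l+1-k)+\sum_{l<i<n}\zeta_i.$$
If $k\le n_0$, then $h_k-\psi(l+1-k)\le h_{n_0}$ by (7.1). Summing over $l$ and $k$, and using independence, we get
$$u_n\le1+64\Big(1+\max_{n_0\le k<n}u_k\sum_{i\ge1}4^{-\psi(i)}\Big)\le65+\tfrac14\max_{n_0\le k<n}u_k.$$
This proves (7.2).

Given $B(x,r)$, choose $k$ such that $3^{-k}\asymp r$ and cells of level $k$ have diameter less than $r/2$. Set $\phi=1$ at the endpoints of the cells of level $k$ meeting $B(x,r)$, and $\phi=0$ at the other vertices of that level. Extend $\phi$ continuously by dividing each increment according to the drops.

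On a descendant $\tilde e$ of level $n$ of a cell $e$ of level $k$, the oscillation of $\phi$ is at most $4^{k-n}2^{h(\tilde e)-h(e)}$. By (7.2), for $p\le2$,
$$\int O_\phi(\cdot,3^{-n})^p\,dm\lesssim4^{(k-n)p}V(x,r).$$
This is $\mathrm C_p(p\log_34)$.

**The Poincaré inequality.** Let $g$ be a function on the vertices of level $n$. Put $\nabla g(e)=|g(e_+)-g(e_-)|$ and
$$H(e)=\sum_{\tilde e}m(\tilde e)\nabla g(\tilde e),$$
where $\tilde e$ runs over the descendants of $e$ of level $n$.

Let $e$ have level $k\le n$. Build a random path from $e_-$ to $e_+$ by choosing the short edge with probability $1/15$ at each replacement. It uses $\tilde e$ with probability equal to the product of the currents. By (7.1), this product is
$$\frac{m(\tilde e)}{m(e)}4^{n-k}2^{h(e)-h(\tilde e)}\le16(n-k+1)4^{n-k}\frac{m(\tilde e)}{m(e)}.$$
Hence $m(e)\nabla g(e)\lesssim(n-k+1)4^{n-k}H(e)$.

Connect $e_-$ to $\tilde e_-$ through the children of the successive ancestors of $\tilde e$, and apply this bound at each level. Since siblings have comparable masses,
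$$\sum_{\tilde e}m(\tilde e)|g(\tilde e_-)-g(e_-)|\lesssim\sum_{l=k}^n(n-l+1)4^{n-l}H(e)\lesssim(n-k+1)4^{n-k}H(e).$$

Now take $3^{-k}\asymp r$ and $3^{-n}\asymp s$, with $3^{-n}\le s/10$, and let $g(v)=\langle f\rangle_{B(v,3^{-n})}$. Both $\nabla g(\tilde e)$ and $\langle|f-g(\tilde e_-)|\rangle_{\tilde e}$ are $\lesssim o_f(y,s)$ for $y\in\tilde e$. Summing over the boundedly many cells of level $k$ covering $B(x,r)$ gives
$$o_f(x,r)\lesssim(r/s)^{\log_34}\log(2r/s)\,\langle o_f(\cdot,s)\rangle_{B(x,Ar)}.$$
Jensen's inequality completes the proof of (1). ∎

### 7.2. The second example

This example is modeled on Hofbauer's phase transition [Hof]. Code the $5$-adic subintervals of $[0,1]$ by words, and call the digits $1$ and $3$ *low*. Suppose the word of an interval ends in exactly $k$ low digits. Divide its mass among its children as follows:

- the digits $0$ and $4$ each receive the fraction $\frac14$;
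- the digits $1$ and $3$ each receive $\frac1{16}\cdot\frac{k+2}{k+1}$;
- the digit $2$ receives the rest, which is at least $\frac14$.

The outer digits have a fixed weight, so adjacent intervals of equal length have comparable masses. Every fraction is at least $\frac1{16}$. Thus $m$ is doubling, and (2.1) holds with $Q=\log_516$.

Let $t=1/(p-1)\ge2$. For a $5$-adic interval $G$, put
$$Z_n=\sum_{\tilde G}\big(16^{-n}m(G)/m(\tilde G)\big)^t,$$
where $\tilde G$ runs over the descendants of $G$ that are $n$ levels below it. We claim that
$$(n+1)^{-t}\le2^{-n}Z_n\le2.\tag{7.3}$$

A low digit following exactly $k$ low digits contributes the factor $\big(\frac{k+1}{k+2}\big)^t$. Any other digit contributes at most $4^{-t}$. The $2^n$ words consisting of low digits give the lower bound.

For the upper bound, split a word into an initial low run followed by blocks. Each block consists of one digit that is not low and a possibly empty low run. The blocks determine the length of the initial run, whose total contribution to $2^{-n}Z_n$ is a factor at most $1$. Therefore
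$$2^{-n}Z_n\le\sum_{i\ge0}\Big(\frac32\,4^{-t}\sum_{l\ge0}(l+1)^{-t}\Big)^i\le2.$$

By Hölder's inequality,
$$\min\Big\{\sum_{\tilde G}a_{\tilde G}^p\,\frac{m(\tilde G)}{m(G)}:\ a_{\tilde G}\ge0,\ \sum_{\tilde G}a_{\tilde G}=1\Big\}=16^{-n}Z_n^{1-p}.$$
By (7.3), this minimum lies between $2^{1-p}5^{-n\beta_p}$ and $(n+1)5^{-n\beta_p}$.

Apply the lower bound to the oscillations of $f$ on the closed intervals $\tilde G$. This gives $\mathrm P^*_p(\beta_p)$, and hence $\mathrm P_p(\beta_p)$. For the capacity bound, use the minimizer as the increments of a piecewise linear cutoff function across a $5$-adic interval of length $\asymp r$ on each side of $B(x,r)$. The upper bound gives $\mathrm C_p(\beta_p)$ with the extra factor $\log(2r/s)$. ∎

## References

[ACFP] N. Albin, J. Clemens, N. Fernando and P. Poggi-Corradini, *Blocking duality for $p$-modulus on networks and applications*, arXiv:1612.00435.

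[AES] R. Anttila, S. Eriksson-Bique and R. Shimizu, *Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces*, arXiv:2503.13258.

[Bau] F. Baudoin, *Korevaar–Schoen–Sobolev spaces and critical exponents in metric measure spaces*, Ann. Fenn. Math. 49 (2024).

[BK] M. Bourdon and B. Kleiner, *Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups*, arXiv:1002.1991.

[Bou] J. Bourgain, *On the Hausdorff dimension of harmonic measure in higher dimension*, Invent. Math. 87 (1987).

[BPY] F. Baudoin, A. Pinamonti and M. Yang, *Macroscopic Poincaré inequalities and weak-type characterizations of $p$-energy forms*, arXiv:2610.29789.

[CK] J. Cheeger and B. Kleiner, *Inverse limit spaces satisfying a Poincaré inequality*, Anal. Geom. Metr. Spaces 3 (2015).

[HK] T. Hytönen and A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).

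[Hof] F. Hofbauer, *Examples for the nonuniqueness of the equilibrium state*, Trans. Amer. Math. Soc. 228 (1977).

[Kig] J. Kigami, *Conductive homogeneity of compact metric spaces and construction of $p$-energy*, Mem. Eur. Math. Soc. 5 (2023).

[KZ] S. Keith and X. Zhong, *The Poincaré inequality is an open ended condition*, Ann. of Math. 167 (2008).

[Shi] R. Shimizu, *Characterizations of Sobolev functions via Besov-type energy functionals in fractals*, preprint (2024).

[Y1] M. Yang, *$p$-Poincaré inequalities and cutoff Sobolev inequalities on metric measure spaces*, arXiv:2504.09503.

[Y2] M. Yang, *On the dichotomy of $p$-walk dimensions on metric measure spaces*, arXiv:2509.08641.

[Y3] M. Yang, *On the dichotomy of $p$-walk dimensions on metric measure spaces II*, arXiv:2611.02422.
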